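\documentclass[12pt,oneside]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\htop{h_{\mathrm{top}}}
\def\hf{h^{\mathrm{fib}}}
\def\Sh{\mathsf H}
\def\cQ{\mathcal Q}
\def\cE{\mathcal E}
\def\cov{\operatorname{cov}}
\def\rot{\operatorname{Rot}}
\def\inter{\operatorname{int}}
\def\Haar{m_{\mathrm{Haar}}}

\title{Classification of measures of maximal entropy for skew products driven by abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(x,y)=(fx,\rho_{\tau(x)}y)$, where $f$ is a mixing Anosov diffeomorphism, $\tau$ is a H\"older cocycle and $\rho$ is an $\R^k$-action. We determine all ergodic measures of maximal entropy of $F$, for every $C^\infty$ action on a closed manifold and every cocycle. Up to an explicit twist, they are products of equilibrium states of $f$ with invariant measures of the action that have maximal entropy in the direction of the drift. No smooth invariant measure, accessibility or nondegeneracy is assumed. This gives a necessary and sufficient condition for finiteness, and the sharp bound for a large class of homogeneous actions. We also construct an accessible flow with a smooth ergodic measure of maximal entropy for which $F$ always has uncountably many ergodic measures of maximal entropy. Thus a recent finiteness theorem of Dong and Qiao does not hold as stated, and the classification supplies its correct form.

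The main tool is an entropy inequality which forces lifts of maximal entropy to be invariant under holonomies. It uses no Lyapunov exponents, and it also gives product rigidity for continuous actions of finite skew product entropy when $0$ is interior to the rotation set of $\tau$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $f$ be a topologically mixing Anosov diffeomorphism of a closed manifold $X$, let $\tau\colon X\to\R^k$ be H\"older, and let $\rho$ be a continuous $\R^k$-action on a compact metric space $(Y,d)$. We study the measures of maximal entropy (MMEs) of
\[
F(x,y)=\bigl(f(x),\rho_{\tau(x)}y\bigr).
\]
Put $\pi(x,y)=x$, $\tau_n=\sum_{j<n}\tau\circ f^j$ and $H(t)=\htop(\rho_t)$, and let $N(F)$ be the number of ergodic MMEs of $F$. The \emph{drift} of an $f$-invariant measure $\mu$ is $\mu(\tau)=\int\tau\,d\mu$.

Dong and Qiao \cite{DQ} consider a smooth locally free action with an ergodic smooth measure $m$ that is an MME of every $\rho_t$. They impose two further conditions:
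\begin{itemize}
\item[(C1)] no function $v\cdot\tau$ with $v\ne0$ is cohomologous to a constant;
\item[(C2)] $H\not\equiv0$, and $\rho_t$ is accessible whenever $H(t)>0$.
\end{itemize}
Their Theorem 1.1 asserts that $N(F)<\infty$ and that each ergodic MME has the form $\mu\times m$.

We show that the product structure of MMEs requires none of these hypotheses on the measure, the cocycle or accessibility. It comes from the hyperbolicity of the base and the commutativity of the action. Finiteness is then a question about the action alone, and we show that accessibility does not settle it.

\subsection{Main theorem}

For $v\in\R^k$, let $p(v)$ be the pressure of $v\cdot\tau$, let $\mu_v$ be its equilibrium state, and put $w_v=\mu_v(\tau)$. Define
\[
K=\{v\in\R^k: v\cdot t\le H(t)\text{ for all }t\},\qquad
K_{\max}=\{v\in K: p(v)=\textstyle\max_K p\}.
\]

Let $G\subset\R^k$ be the closed subgroup generated by the sums $\tau_n(x)$ with $f^nx=x$, and let $V$ be its linear span. By Liv\v sic's theorem there is a continuous map $u\colon X\to\R^k/G$, fixed from now on, with $\tau=u\circ f-u$ modulo $G$. In particular all drifts lie in $V$. For an $f$-invariant measure $\mu$ and a $G$-invariant probability measure $\nu$ on $Y$, put
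\[
\mu\ltimes\nu=\int_X\delta_x\times(\rho_{u(x)})_*\nu\,d\mu(x),
\qquad
\bar\nu=\int_{V/G}(\rho_t)_*\nu\,dt,
\]
where $dt$ is Haar probability measure on the torus $V/G$. The first measure is $F$-invariant and the second is $V$-invariant. For $w\in V$, let
\[
\cE(w)=\{\nu:\ \nu\text{ is $G$-invariant and $G$-ergodic, and }h_{\bar\nu}(\rho_w)=H(w)\}.
\]
The main case is $G=\R^k$. Then $\mu\ltimes\nu=\mu\times\nu$, and $\cE(w)$ consists of the ergodic measures of the action that are MMEs of $\rho_w$.

\begin{theorem}[Classification]\label{main}
Assume one of the following:
\begin{itemize}
\item[(A)] $Y$ is a closed manifold and $\rho$ is $C^\infty$;
\item[(B)] $k=1$ and $\rho$ is a continuous flow of finite entropy.
\end{itemize}
Then, for every H\"older cocycle $\tau$, we have $\htop(F)=\max_Kp$, and the ergodic MMEs of $F$ are exactly the measures
\[
\mu_v\ltimes\nu,\qquad v\in K_{\max},\quad\nu\in\cE(w_v).
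\]
In case {\rm(A)} each of these sets $\cE(w_v)$ is nonempty. Under {\rm(C1)}, different pairs $(v,\nu)$ give different measures, so that
\begin{equation}\label{count}
N(F)=\sum_{v\in K_{\max}}\#\cE(w_v).
\end{equation}
\end{theorem}

\begin{remark}
Condition (C1) implies $V=\R^k$. It implies $G=\R^k$ if $f^*$ fixes no nonzero class in $H^1(X;\Z)$, as is the case on tori and infranilmanifolds. Indeed, if $v\ne0$ and $v\cdot G\subset\Z$, then the class of $v\cdot u\colon X\to\R/\Z$ is fixed by $f^*$. Hence this map lifts to $\R$, and $v\cdot\tau$ is cohomologous to a constant.
\end{remark}

\begin{remark}
In \cite[Theorem 1.1]{DQ} each $\rho_t$ is $C^\infty$ or has $Y$ as a hyperbolic set. The second case cannot occur for a locally free action, since $\rho_t$ preserves a nonvanishing vector field. So that setting falls under (A), by \cite[Chapter V]{MZ}. There Pesin's formula makes $K$ a polytope whose vertices correspond to the Weyl chambers, and $K_{\max}$ is a set of vertices by Proposition \ref{base}. Consequently $N(F)$ is finite if and only if $\cE(w_v)$ is finite for each $v\in K_{\max}$. The full conclusion of \cite[Theorem 1.1]{DQ} holds if and only if all these sets equal $\{m\}$.
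\end{remark}

We can verify this criterion for homogeneous fibers. Let $\Gamma$ be a cocompact lattice in a nontrivial connected Lie group $\mathsf L$, and let a homomorphism $\rho\colon\R^k\to\mathsf L$ act on $Y=\mathsf L/\Gamma$. The Lyapunov functionals $\chi_i$ are the logarithms of the moduli of the joint eigenvalues of $\operatorname{Ad}\rho$, listed with multiplicity. The Weyl chambers are the components of $\R^k\setminus\bigcup_{\chi_i\ne0}\ker\chi_i$. The Lyapunov subspaces with $\chi_i\ne0$ generate a connected normal subgroup $\mathsf N$.

\begin{theorem}\label{homog}
Suppose that $\mathsf N\Gamma$ is dense in $\mathsf L$, and let $n_\rho$ be the number of Weyl chambers. If $\tau$ satisfies {\rm(C1)}, the ergodic MMEs of $F$ are exactly the measures $\mu_v\times\Haar$ with $v\in K_{\max}$, and
\[
1\le N(F)\le n_\rho .
\]
For every $f$, each integer in this range is attained by a $C^\infty$ cocycle satisfying {\rm(C1)}. For an open and dense set of cocycles of any given H\"older exponent, $N(F)=1$.
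\end{theorem}

The density hypothesis is weaker than (C2). It holds whenever $\mathsf L$ is semisimple without compact factors, $\Gamma$ is irreducible and $H\not\equiv0$. Thus Theorem \ref{homog} contains the finiteness and product statements of \cite[Theorems 1.2 and 1.6]{DQ}. For the diagonal action on $\mathrm{SL}(k+1,\R)/\Gamma$, the possible values of $N(F)$ under (C1) are $1,\dots,(k+1)!$.

For nonhomogeneous fibers, the criterion is not a consequence of (C2).

\begin{theorem}\label{counter}
There is a $C^\infty$ flow $\rho$ without fixed points on a closed manifold, preserving a smooth volume $m$, such that:
\begin{enumerate}[(i)]
\item each $\rho_t$ with $t\ne0$ is partially hyperbolic and accessible;
\item $m$ is an ergodic MME of positive entropy;
\item for every $f$ and every H\"older $\tau\colon X\to\R$, the skew product $F$ has uncountably many ergodic MMEs.
\end{enumerate}
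\end{theorem}

If $\tau$ is smooth and not cohomologous to a constant, this example satisfies the hypotheses of \cite[Theorem 1.1]{DQ} and violates both finiteness and the form $\mu\times m$. The step that fails is at the beginning of \cite[Section 6]{DQ}, where a relative Ledrappier--Young theorem is applied to an arbitrary MME. This needs the positive fiber exponents of the MME to have the same sum as those of $m$, which is automatic for homogeneous actions but not in general.

\subsection{Measure rigidity for continuous actions}

Let $\mu$ be ergodic for $f$. A \emph{maximal lift} of $\mu$ is an $F$-invariant measure $\zeta$ with $\pi_*\zeta=\mu$ whose entropy is finite and is the largest among such measures. The rigidity in Theorem \ref{main} comes from the next result, which needs no smoothness of the action.

\begin{theorem}[Rigidity of maximal lifts]\label{lifts}
Let $\rho$ be any continuous action, and let $\mu$ be the equilibrium state of a H\"older potential on $X$. Every maximal lift of $\mu$ equals $\mu\ltimes\nu$ for a unique $G$-invariant measure $\nu$. It is ergodic if and only if $\nu$ is $G$-ergodic.
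\end{theorem}

The rotation set $\rot(\tau)$ is the set of all drifts.

\begin{theorem}\label{cont}
Let $\rho$ be any continuous action. If $0\in\inter\rot(\tau)$ and $\htop(F)<\infty$, then every ergodic MME of $F$ is $\mu_v\ltimes\nu$ for some $v\in\R^k$ and some $G$-ergodic measure $\nu$.
\end{theorem}

This applies to all $C^1$ actions on closed manifolds, without the weak variational principle conjectured in \cite{DQ}. It does not assert that an MME exists, and it does not identify the vectors $v$. For continuous actions the hypothesis on $\rot(\tau)$ cannot be weakened to $0\in\rot(\tau)$; see Example \ref{boundary}.

\subsection{Relation to previous work}

Marcus and Newhouse \cite{MN} studied MMEs when the fiber maps are powers of one transformation. Their arguments describe all MMEs of the subshifts of random walks in random scenery in terms of those of the scenery; see \cite[Section 4]{Mey}. This is the closest predecessor of case (B). For countability results on hyperbolic maximal lifts in general smooth skew products, see \cite{CF}.

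The entropy formulas of Section \ref{s:entropy} are due to Dong and Qiao in their setting, as are the finiteness of the set of base projections and its bound by the number of Weyl chambers. From \cite{DQ} we also take the idea, which builds on \cite{BR}, of comparing paths in $\R^k$ at exponentially small scales by means of Yomdin theory. We give a short proof that needs no invariant measure of the action. The variational problem on the base is a convex case of the nonlinear formalism of \cite{BKL}.

Theorem \ref{lifts} is related to the invariance principle of Ledrappier \cite{Led} and Avila--Viana \cite{AV}, which assumes that fiber exponents vanish. Tahzibi and Yang \cite{TY} showed that holonomy invariance is equivalent to an equality between the base entropy and a partial entropy. Our contribution is Theorem \ref{ineq}, which gives this equality for maximal lifts even when the fiber entropy is positive. The construction for Theorem \ref{counter} uses a conservative deformation in the spirit of Bonatti--Viana \cite{BV}, and Brin's approach to accessibility \cite{Brin}.

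\paragraph{Organization of the paper.}
The entropy formulas are proved in Section \ref{s:entropy}, and the base projections are found in Section \ref{s:base}. Section \ref{s:inv} contains the entropy inequality. Theorems \ref{main}, \ref{lifts} and \ref{cont} follow in Section \ref{s:product}. Homogeneous actions and the two examples occupy Section \ref{s:examples}.

\section{Sequence entropy and entropy formulas}\label{s:entropy}

We show here that, under (A) or (B), the entropy of the action along a path depends only on the velocity of the path.

\subsection{Entropy along paths}

For a bounded set $S\subset\R^k$, put $d_S(y,y')=\sup_{t\in S}d(\rho_ty,\rho_ty')$. Let $\cov(S,\epsilon)$ be the least number of sets of $d_S$-diameter at most $\epsilon$ that cover $Y$. These sets may be taken to form a Borel partition. The number $\cov(S,\epsilon)$ is invariant under translations of $S$ and submultiplicative under unions. By uniform continuity, for all $R,\epsilon>0$ there is $\epsilon'>0$ such that
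\begin{equation}\label{tube}
d_S(y,y')\le\epsilon'\ \Longrightarrow\ d_{S'}(y,y')\le\epsilon
\quad\text{whenever $S'$ lies within distance $R$ of $S$.}
\end{equation}

A \emph{path} is a sequence $\gamma=(\gamma_j)_{j\ge0}$ in $\R^k$ with $\gamma_0=0$ and bounded increments. Its \emph{velocity} is $\lim\gamma_n/n$, if this limit exists. Put $\gamma[n]=\{\gamma_0,\dots,\gamma_{n-1}\}$ and
\[
h(\gamma,\epsilon)=\limsup_{n\to\infty}\frac1n\log\cov(\gamma[n],\epsilon),
\qquad h(\gamma)=\sup_{\epsilon>0}h(\gamma,\epsilon).
\]
Let $\gamma^x=(\tau_j(x))_{j\ge0}$. If $\mu$ is ergodic, Kingman's theorem shows that $\frac1n\log\cov(\gamma^x[n],\epsilon)$ converges almost everywhere and in $L^1(\mu)$ to a constant $\hf(\mu,\epsilon)$. Put $\hf(\mu)=\sup_\epsilon\hf(\mu,\epsilon)$. The variational principle of Ledrappier and Walters \cite{LW} gives
\begin{equation}\label{LW}
\sup_{\pi_*\zeta=\mu}h_\zeta(F)=h_\mu(f)+\hf(\mu),
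\qquad
\htop(F)=\sup_{\mu\text{ ergodic}}\bigl(h_\mu(f)+\hf(\mu)\bigr).
\end{equation}
All of this holds over any homeomorphism of a compact metric space.

We write $\Sh$ for Shannon entropy, and $\cQ(y)$ for the atom of a partition $\cQ$ containing $y$.

\begin{lemma}\label{fano}
Let $\cQ$ be a finite partition of $Y$ whose boundary is null for a probability measure $\nu$, and let $\eta>0$. There is $\epsilon>0$ with the following property. If a random point $y$ has law $\nu$ and lies within $\epsilon$ of an $\mathcal A$-measurable random point $y'$, then $\Sh(\cQ(y)\mid\mathcal A)\le\eta$.
\end{lemma}

\begin{proof}
If $\cQ(y)\ne\cQ(y')$, then $y$ is within $\epsilon$ of an atom other than its own. The $\nu$-measure of the set of such points tends to $0$ with $\epsilon$. Apply Fano's inequality.
\end{proof}

\subsection{Paths with the same velocity}

The next lemma is a nonautonomous form of a standard consequence of Yomdin theory; compare \cite{Buz}.

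\begin{lemma}\label{yomdin}
Assume {\rm(A)}, and put $D=\dim Y$. For all $R,\eta>0$ there are $\epsilon,C>0$ with the following property. For every path $\gamma$ with increments of size at most $R$, every $n$ and every $\delta\in(0,1)$, a set of $d_{\gamma[n]}$-diameter at most $\epsilon$ is a union of at most $Ce^{\eta n}\delta^{-D}$ sets of $d_{\gamma[n]}$-diameter at most $\delta$.
\end{lemma}

\begin{proof}
Write $\|g\|_r$ for the largest supremum norm of the derivatives of $g$ of orders $1,\dots,r$. We use the following theorem of Yomdin and Gromov \cite{Yom,Gro}. Suppose that $g\colon B(0,2)\to\R^D$ satisfies $\|g\|_r\le M$, with $M\ge1$, and that $\sigma\colon[0,1]^D\to B(0,2)$ satisfies $\|\sigma\|_r\le1$. Then $(g\sigma)^{-1}\overline B(0,1)$ is covered by the images of at most $c(r,D)M^{2D/r}$ maps $\psi\colon[0,1]^D\to[0,1]^D$ such that $\|\psi\|_r\le1$, $\|g\sigma\psi\|_r\le1$, and $g\sigma\psi$ takes values in $B(0,2)$.

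Let $e^a=\max_{|t|\le R}\|d\rho_t\|$. Choose $r$, and then an integer $L$, so that $M=2e^{aL}$ satisfies $c(r,D)M^{2D/r}\le e^{\eta L}$. Fix a point $y$ of the given set. Let $g_i$ be the map $\rho_{\gamma_{(i+1)L}-\gamma_{iL}}$, read in exponential charts at $\rho_{\gamma_{iL}}y$ and $\rho_{\gamma_{(i+1)L}}y$ dilated by $1/\epsilon$. The family $\{\rho_t:|t|\le RL\}$ is $C^r$-compact. Hence $\|g_i\|_r\le M$ for small $\epsilon$, uniformly in $i$, $y$ and $\gamma$.

Cover $\overline B(0,1)$ by boundedly many small affine cubes, and apply the theorem successively to the maps $g_i$ with $(i+1)L<n$. This covers the given set by the images of $O(e^{\eta n})$ maps $\Psi\colon[0,1]^D\to Y$. Since the reparametrizations are $1$-Lipschitz, so is $\rho_{\gamma_{iL}}\Psi$ for each $iL<n$. Thus $\rho_{\gamma_j}\Psi$ is $e^{aL}$-Lipschitz for all $j<n$. Finally, subdivide $[0,1]^D$ into cubes of diameter at most $e^{-aL}\delta$.
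\end{proof}

\begin{lemma}\label{compare}
Assume {\rm(A)} or {\rm(B)}. Let $\gamma,\gamma'$ be paths with the same velocity, and let $\eta,\epsilon'>0$. There is $\epsilon>0$ such that, for large $n$, every set of $d_{\gamma[n]}$-diameter at most $\epsilon$ is a union of at most $e^{\eta n}$ sets of $d_{\gamma'[n]}$-diameter at most $\epsilon'$.
\end{lemma}

\begin{proof}
We have $\max_{j<n}|\gamma_j-\gamma'_j|=o(n)$. In case (A) this gives $d_{\gamma'[n]}\le e^{o(n)}d_{\gamma[n]}$. Apply Lemma \ref{yomdin} with $\eta/2$ and $\delta=\epsilon'e^{-o(n)}$.

In case (B), the set $\gamma'[n]$ lies in the union of a neighborhood of $\gamma[n]$ of fixed radius and two intervals of length $o(n)$. The neighborhood is handled by \eqref{tube}. Each of the intervals $J$ satisfies $\cov(J,\epsilon')\le\cov([0,1],\epsilon')^{|J|+1}=e^{o(n)}$.
\end{proof}

\begin{proposition}\label{formulas}
Assume {\rm(A)} or {\rm(B)}. Then $H$ is a seminorm. For every ergodic $\mu$ with drift $w$ and every $G$-invariant $\nu$,
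\[
\hf(\mu)=H(w),\qquad h_{\mu\ltimes\nu}(F)=h_\mu(f)+h_{\bar\nu}(\rho_w).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{compare}, a path of velocity $w$ has the same entropy as the straight path $(jw)_j$, namely $H(w)$. Birkhoff's theorem gives the first formula.

The function $H$ is finite, and $H(st)=|s|H(t)$ as for any flow. Its convexity in case (A) is a theorem of Hu \cite{Hu}, which can also be seen as follows. Let $\gamma$ take alternately $L$ steps $a$ and $L$ steps $b$. Lemma \ref{yomdin} gives $h(\gamma)\le h(\gamma,\epsilon)+\eta$, with $\epsilon$ independent of $L$. Therefore
\[
H\Bigl(\frac{a+b}2\Bigr)\le\frac{\log\cov(\{ja\}_{j<L},\epsilon)+\log\cov(\{jb\}_{j<L},\epsilon)}{2L}+\eta .
\]
Let $L\to\infty$ and then $\eta\to0$.

For the second formula, write $\R^k/G=V/G\times V^\perp$ and $u=(u',u'')$. After conjugating by $(x,y)\mapsto(x,\rho_{-u''(x)}y)$, we may assume that $u''=0$ and that $\tau$ takes values in $V$. Then $\mu\times\bar\nu$ is the average of the images of $\mu\ltimes\nu$ under the maps $\mathrm{id}\times\rho_t$, which commute with $F$. So these two measures have the same entropy.

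Take an increasing sequence of finite partitions $\cQ_i$ with $\bar\nu$-null boundaries and diameters tending to $0$. For a path $\gamma$ in $V$, put
\[
\cQ_i^{\gamma[n]}=\bigvee_{j<n}\rho_{\gamma_j}^{-1}\cQ_i,\qquad
h_{\bar\nu}(\gamma)=\sup_i\limsup_{n\to\infty}\frac1n\Sh_{\bar\nu}\bigl(\cQ_i^{\gamma[n]}\bigr).
\]
Let $\gamma'$ be another path in $V$ with the same velocity. Given $i$ and $\eta$, take $\epsilon'$ from Lemma \ref{fano}, then $\epsilon$ from Lemma \ref{compare}, and then $l$ with $\operatorname{diam}\cQ_l\le\epsilon$. Splitting the atoms of $\cQ_l^{\gamma[n]}$ as in Lemma \ref{compare} gives, for large $n$,
\[
\Sh_{\bar\nu}\bigl(\cQ_i^{\gamma'[n]}\bigr)\le\Sh_{\bar\nu}\bigl(\cQ_l^{\gamma[n]}\bigr)+2\eta n .
\]
Hence $h_{\bar\nu}(\gamma)$ depends only on the velocity, and $h_{\bar\nu}(\gamma^x)=h_{\bar\nu}(\rho_w)$ almost everywhere. By Kingman's theorem and the Abramov--Rokhlin formula \cite{AR}, this number is $h_{\mu\times\bar\nu}(F)-h_\mu(f)$.
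\end{proof}

\section{Thermodynamic description of the projections}\label{s:base}

Call an ergodic measure $\mu$ on $X$ \emph{optimal} if $h_\mu(f)+\hf(\mu)=\htop(F)$. When $\htop(F)<\infty$, formula \eqref{LW} shows that the ergodic MMEs of $F$ are exactly the ergodic maximal lifts of optimal measures. In this section we identify optimal measures as equilibrium states.

\subsection{Smooth actions and flows}

\begin{proposition}\label{base}
Assume {\rm(A)} or {\rm(B)}. Then $\htop(F)=\max_Kp$, and the optimal measures are the $\mu_v$ with $v\in K_{\max}$. Under {\rm(C1)} they are distinct, and each $v\in K_{\max}$ is the only maximizer of $v'\mapsto v'\cdot w_v$ on $K$.
\end{proposition}

\begin{proof}
Since $H$ is a seminorm, $K$ is compact and $H(t)=\max_{v\in K}v\cdot t$. Given an ergodic $\mu$ with drift $w$, choose $v\in K$ with $v\cdot w=H(w)$. Then
\[
h_\mu(f)+H(w)\le p(v)\le\max_Kp,
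\]
and equality throughout forces $\mu=\mu_v$ and $v\in K_{\max}$. Conversely, $h_{\mu_v}(f)+H(w_v)\ge p(v)$ for every $v\in K$. The first two assertions now follow from Proposition \ref{formulas} and \eqref{LW}.

Under (C1), $\mu_v\ne\mu_{v'}$ for $v\ne v'$ by \cite{Bow}. Hence
\[
p(v')>h_{\mu_v}(f)+v'\cdot w_v=p(v)+(v'-v)\cdot w_v .
\]
For $v\in K_{\max}$ and $v'\in K\setminus\{v\}$, this gives $(v'-v)\cdot w_v<0$.
\end{proof}

\subsection{The symbolic model}\label{ss:symbolic}

We recall some facts from \cite{Bow}. The map $f$ is a finite-to-one H\"older factor of a mixing subshift of finite type $(\Sigma,\sigma)$. Each H\"older equilibrium state of $f$ is the isomorphic image of a Gibbs measure on $\Sigma$. Pulling $\tau$ back to $\Sigma$ gives a finite-to-one extension of $F$, which has the same topological entropy.

On $\Sigma$ there is a H\"older map $b$ such that $\tau+b\circ\sigma-b$ depends only on $x_{\le0}=(x_i)_{i\le0}$. We call such a cocycle a \emph{past cocycle}. The skew products of the two cocycles are conjugate by
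\begin{equation}\label{conj}
(x,y)\mapsto(x,\rho_{b(x)}y).
\end{equation}

\subsection{Continuous actions}

For a continuous action, $\hf(\mu)$ need not be a function of the drift. We get around this by following a $\mu$-typical path, at bounded distance, with many orbits of the base.

For $t\in\rot(\tau)$, let $\mathsf h(t)$ be the largest entropy of an $f$-invariant measure with drift $t$. The function $\mathsf h$ is concave, so it is continuous on $\inter\rot(\tau)$. At an interior point it has a supergradient $-v$, and the maximum is then attained by the ergodic measure $\mu_v$.

\begin{lemma}\label{steer}
Let $\mu$ be ergodic with drift $w$, and let $s>0$. If $0$ and $sw$ lie in $\inter\rot(\tau)$, then
\[
\htop(F)\ge\mathsf h(sw)+s\,\hf(\mu).
\]
\end{lemma}

\begin{proof}
We count orbits in the symbolic model with a past cocycle. Fix a symbol, and a past $x_{<0}$ that it may follow. A \emph{loop} is an admissible word which begins with this symbol and may be followed by it.

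Let $\mathcal K\subset\inter\rot(\tau)$ be compact, and let $\eta,\delta>0$. Apply the Birkhoff and Shannon--McMillan--Breiman theorems to the ergodic measures attaining $\mathsf h$ on a fine finite net in $\mathcal K$, and use mixing to complete words to loops. We obtain:
\begin{quote}
$(*)$ For all large $n$ and all $t\in\mathcal K$, there are at least $e^{n(\mathsf h(t)-\eta)}$ loops of length $n$ on whose cylinders $|\tau_n-nt|\le\delta n$.
\end{quote}

Fix $\eta\in(0,1)$. Choose $\delta$ so that $\overline B(sw,2\delta)$ and $\overline B(0,2\delta)$ lie in $\inter\rot(\tau)$, and so that $\mathsf h\ge\mathsf h(sw)-\eta$ on the first ball. Choose an integer $b\ge1$ with $b\delta\ge2s\|\tau\|_\infty$. For a large integer $\ell$, put $L=\lceil s\ell\rceil$. For $x\in X$, put $z_i=\tau_{iL}(x)$, and call $i$ \emph{good} if
\[
|z_{i+1}-z_i-\ell sw|\le\delta\ell .
\]
The $\mu$-probability that $i$ is good tends to $1$ as $\ell\to\infty$. By Birkhoff's theorem for $f^L$, we can fix $\ell$ and a $\mu$-typical $x$ for which the bad indices have density less than $\eta/b$.

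We concatenate loops so that the cocycle sum $c_i$ after $i$ loops satisfies $|c_i-z_i|\le\delta\ell$. If $i$ is good, then $(z_{i+1}-c_i)/\ell\in\overline B(sw,2\delta)$. By $(*)$ there are at least $e^{\ell(\mathsf h(sw)-2\eta)}$ suitable next loops of length $\ell$. If $i$ is bad, then $(z_{i+1}-c_i)/(b\ell)\in\overline B(0,2\delta)$. By $(*)$, with $\delta/b$ in place of $\delta$, there is a suitable next loop of length $b\ell$.

After a large number $m$ of steps we have at least $e^{(1-\eta)m\ell(\mathsf h(sw)-2\eta)}$ distinct words of a common length $n\le(1+\eta)m\ell$. Extend each word to a point of $\Sigma$. The set $\gamma^x[mL]$ lies within a distance independent of $m$ from the first $n+1$ cocycle sums at each of these points. By \eqref{tube}, given $\epsilon$ there is $\epsilon'$, independent of $m$, such that the fiber over each point contains an $(n+1,\epsilon')$-separated set of cardinality at least $\cov(\gamma^x[mL],\epsilon)$. Letting $m\to\infty$, we get
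\[
(1+\eta)\htop(F)\ge(1-\eta)(\mathsf h(sw)-2\eta)+s\,\hf(\mu,\epsilon).
\]
Let $\epsilon\to0$ and $\eta\to0$.
\end{proof}

\begin{proposition}\label{basecont}
If $0\in\inter\rot(\tau)$ and $\htop(F)<\infty$, then every optimal measure is $\mu_v$ for some $v\in\R^k$.
\end{proposition}

\begin{proof}
Let $\mu$ be optimal with drift $w$, and put $\lambda=\htop(F)$. If $w=0$, letting $s\to\infty$ in Lemma \ref{steer} gives $\hf(\mu)=0$. Then $h_\mu(f)=\lambda\ge\htop(f)$, so $\mu=\mu_0$.

If $w\ne0$, the line $\{(sw,\lambda-s\hf(\mu)):s\in\R\}$ misses the open convex set
\[
\{(t,h):t\in\inter\rot(\tau),\ h<\mathsf h(t)\}.
\]
For $s>0$ this is Lemma \ref{steer}, and for $s\le0$ it follows from $\mathsf h\le\lambda$. By the Hahn--Banach theorem, the line lies in a hyperplane missing this set. The hyperplane is not vertical, since it contains $(0,\lambda)$ and $0$ is interior. So it is the graph of $t\mapsto\lambda-v\cdot t$ for some $v$ with $v\cdot w=\hf(\mu)$.

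Thus $\mathsf h(t)+v\cdot t\le\lambda$ on the interior of $\rot(\tau)$, and by concavity on all of $\rot(\tau)$. It follows that $p(v)\le\lambda=h_\mu(f)+v\cdot w$, whence $\mu=\mu_v$.
\end{proof}

\section{An invariance principle for maximal lifts}\label{s:inv}

In this section the base is a subshift $(\Sigma,\sigma)$, the map $\tau$ is a continuous past cocycle, and $\rho$ is any continuous action. By \eqref{LW}, a lift $\zeta$ of $\mu$ has entropy at most $\Sh_\mu(x_0\mid x_{<0})+\hf(\mu)$. We show that the first term may also be conditioned on the fiber coordinate. The reason is that, by the polynomial growth of $\R^k$, it takes very little entropy to specify a path up to bounded distance.

\begin{theorem}\label{ineq}
If $\zeta$ is $F$-invariant and $\mu=\pi_*\zeta$ is ergodic, then
\[
h_\zeta(F)\le\Sh_\zeta(x_0\mid x_{<0},y)+\hf(\mu).
\]
\end{theorem}

\begin{proof}
Regard $(x,y)$ as a random point with law $\zeta$. Let $\cQ$ be a finite partition of $Y$ whose boundary is null for the law of $y$. Put $y_j=\rho_{\tau_j(x)}y$ and $q_j=\cQ(y_j)$, and let $\mathcal P$ be the partition of $\Sigma\times Y$ according to $(x_0,q_0)$. Fix $\eta>0$. Take $\epsilon$ from Lemma \ref{fano}, and take $L$ with $(2L\|\tau\|_\infty+3)^k\le e^{\eta L}$.

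For a given $n$, define the \emph{coarse path}
\[
c=c(x)=\bigl(\lfloor\tau_{iL}(x)\rfloor\bigr)_{0\le iL<n},
\]
where integer parts are taken coordinatewise. It takes at most $e^{\eta n}$ values. Let $S_c$ be the union of the sets $\gamma^{x'}[n]$ over all $x'$ with $c(x')=c$. Then $S_{c(x)}$ lies within distance $L\|\tau\|_\infty+\sqrt k$ of $\gamma^x[n]$.

For each value of $c$, partition $Y$ into $\cov(S_c,\epsilon)$ Borel sets of $d_{S_c}$-diameter at most $\epsilon$. Let $a$ be the set containing $y$ in the partition attached to $c(x)$. By \eqref{tube} there is $\epsilon'$, independent of $n$, such that
\begin{equation}\label{cost}
\Sh(c,a)\le\eta n+\int\log\cov(\gamma^x[n],\epsilon')\,d\mu(x).
\end{equation}

Fix a point $y_{c,a}\in a$ for each pair $(c,a)$. Since $\tau$ is a past cocycle, $\tau_j(x)$ is a function of $x_{<j}$. So $\rho_{\tau_j(x)}y_{c,a}$ is a function of $(c,a,x_{<j})$. For $j<n$ it lies within $\epsilon$ of $y_j$, because $\tau_j(x)\in S_c$. As $y_j$ has the same law as $y$, Lemma \ref{fano} gives $\Sh(q_j\mid c,a,x_{<j})\le\eta$. By the chain rule and invariance,
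\begin{align*}
n\,h_\zeta(F,\mathcal P)
&\le\Sh(q_0,x_0,\dots,q_{n-1},x_{n-1}\mid x_{<0})\\
&\le\Sh(c,a)+\sum_{j<n}\bigl(\Sh(q_j\mid c,a,x_{<j})+\Sh(x_j\mid x_{<j},q_j)\bigr)\\
&\le\Sh(c,a)+\eta n+n\,\Sh(x_0\mid x_{<0},q_0).
\end{align*}
Insert \eqref{cost}, divide by $n$, and let $n\to\infty$ and then $\eta\to0$. This gives
\[
h_\zeta(F,\mathcal P)\le\hf(\mu)+\Sh(x_0\mid x_{<0},\cQ(y)).
\]
Now let $\cQ$ run through an increasing sequence with diameters tending to $0$. The left side tends to $h_\zeta(F)$, and the last term tends to $\Sh(x_0\mid x_{<0},y)$.
\end{proof}

\begin{corollary}\label{ustate}
If $\zeta=\int\delta_x\times\zeta_x\,d\mu(x)$ is a maximal lift of $\mu$, then $\zeta_x$ agrees almost everywhere with a function of $x_{<0}$.
\end{corollary}

\begin{proof}
Since $\hf(\mu)$ is finite, Theorem \ref{ineq} and \eqref{LW} give $\Sh(x_0\mid x_{<0},y)=\Sh(x_0\mid x_{<0})$. So $x_0$ and $y$ are conditionally independent given $x_{<0}$. By invariance, $x_j$ and $y_j$ are conditionally independent given $x_{<j}$. For $j\ge0$ the same holds for $x_j$ and $y=\rho_{-\tau_j(x)}y_j$. By induction, the conditional law of $y$ given $x_{\le j}$ equals its conditional law given $x_{<0}$. Let $j\to\infty$ and use martingale convergence.
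\end{proof}

\section{Product rigidity}\label{s:product}

We combine Corollary \ref{ustate} for $F$ and for $F^{-1}$ by a Hopf argument, as in \cite{AV}. We also use the measurable Liv\v sic theorem \cite{Liv,PW}: if a H\"older cocycle over $f$ with values in a connected abelian Lie group is the coboundary of a measurable map, almost everywhere for a H\"older equilibrium state, then that map agrees almost everywhere with a continuous one.

\begin{proof}[Proof of Theorem \ref{lifts}]
Let $\zeta=\int\delta_x\times\zeta_x\,d\mu(x)$ be a maximal lift. Invariance means that
\begin{equation}\label{equiv}
\zeta_{fx}=(\rho_{\tau(x)})_*\zeta_x\quad\text{for almost every }x.
\end{equation}
The group $\R^k$ acts continuously on the space of probability measures on $Y$. We first show that almost all $\zeta_x$ lie in one orbit of this action.

Pass to the symbolic model of \S\ref{ss:symbolic}. The conjugacy \eqref{conj} moves each $\zeta_x$ within its orbit. By Corollary \ref{ustate}, there is therefore a measurable map $\nu^-$ such that $\zeta_x$ lies in the orbit of $\nu^-(x_{\le0})$ almost everywhere. The inverse of $F$ is a skew product of the same kind over $\sigma^{-1}$, with the same maximal lifts. So $\zeta_x$ also lies in the orbit of $\nu^+(x_{\ge0})$, for a measurable map $\nu^+$.

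By the Gibbs property, the restriction of $\mu$ to a cylinder $\{x_0=i\}$ is equivalent to the product of its marginals on $x_{<0}$ and $x_{>0}$. By Fubini's theorem, there is a value $\nu_0$ of $\nu^+$ whose orbit contains $\nu^-(x_{\le0})$ for almost every $x$ in the cylinder. Thus $\zeta_x$ lies in the orbit of $\nu_0$ on a set of positive measure. By \eqref{equiv} and the ergodicity of $\mu$, it does so almost everywhere.

Return to $X$, and let $S\subset\R^k$ be the stabilizer of $\nu_0$, a closed subgroup. The orbit map on $\R^k/S$ is continuous and injective, so its inverse is Borel. Hence $\zeta_x=(\rho_{u_0(x)})_*\nu_0$ for a measurable map $u_0\colon X\to\R^k/S$. By \eqref{equiv},
\[
\tau=u_0\circ f-u_0\pmod S
\]
almost everywhere. By the measurable Liv\v sic theorem we may take $u_0$ continuous. The equation then holds everywhere, since $\mu$ has full support. Summing over periodic orbits gives $G\subset S$.

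The map $u_0-u$ with values in $\R^k/S$ is continuous and $f$-invariant, so it equals a constant $t$. Therefore $\zeta=\mu\ltimes\nu$, where $\nu=(\rho_t)_*\nu_0$ is $G$-invariant.

The map $\nu\mapsto\mu\ltimes\nu$ is affine and injective. This gives uniqueness, and shows that $\nu$ is $G$-ergodic if $\zeta$ is ergodic. Conversely, suppose that $\nu$ is $G$-ergodic and that $\zeta=(\zeta_1+\zeta_2)/2$ with $\zeta_i$ invariant. Both $\zeta_i$ project to $\mu$, and both are maximal lifts because entropy is affine. So $\zeta_i=\mu\ltimes\nu_i$ with $\nu=(\nu_1+\nu_2)/2$. Hence $\zeta_1=\zeta_2$, and $\zeta$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{base}, $\htop(F)=\max_Kp$, and the ergodic MMEs are the ergodic maximal lifts of the measures $\mu_v$ with $v\in K_{\max}$. By Proposition \ref{formulas} and \eqref{LW}, the measure $\mu_v\ltimes\nu$ is a maximal lift if and only if $h_{\bar\nu}(\rho_{w_v})=H(w_v)$. Theorem \ref{lifts} now gives the classification. Under (C1) the $\mu_v$ are distinct, which gives \eqref{count}.

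In case (A), the entropy map of $\rho_{w_v}$ is upper semicontinuous \cite{New}. Its MMEs therefore form a nonempty compact convex set, which is preserved by $\rho$. By the Markov--Kakutani theorem this set contains a $\rho$-invariant measure $\nu_0$. Then $\mu_v\times\nu_0$ is a maximal lift of $\mu_v$, and so are almost all its ergodic components. Hence $\cE(w_v)\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Combine Proposition \ref{basecont} with Theorem \ref{lifts}.
\end{proof}

\begin{remark}
The classification uses (A) or (B) only through the conclusions of Proposition \ref{formulas}. The same proof classifies the ergodic equilibrium states of $\varphi\circ\pi$ for a H\"older function $\varphi$ on $X$: take $p(v)$ and $\mu_v$ to be the pressure and the equilibrium state of $\varphi+v\cdot\tau$.
\end{remark}

\section{Homogeneous actions, sharp bounds and examples}\label{s:examples}

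We first compute both ingredients of \eqref{count} for homogeneous actions. We then give the two examples announced in the introduction.

\subsection{The number of ergodic MMEs for homogeneous fibers}

\begin{proof}[Proof of Theorem \ref{homog}]
Every invariant measure of $\rho_t$ has Lyapunov exponents $\chi_i(t)$. By Ruelle's inequality and Pesin's formula for $\Haar$,
\[
H(t)=\sum_i\max\{\chi_i(t),0\},\qquad K=\sum_i[0,\chi_i].
\]
A vector $t$ lies in a Weyl chamber exactly when $v\mapsto v\cdot t$ has a unique maximizer on $K$, and the chambers correspond bijectively to the vertices of $K$. By Proposition \ref{base}, each $v\in K_{\max}$ is a vertex and $w_v$ lies in a chamber.

\medskip\noindent\emph{The fiber measure.}
Let $t$ lie in a chamber, and let $\nu$ be an MME of $\rho_t$. Then $\nu$ satisfies Pesin's formula for $\rho_t$ and for $\rho_{-t}$. By \cite[Theorem A and Corollary 6.1.4]{LY}, its stable and unstable conditional measures are absolutely continuous. Their densities are constant, because the Jacobians are constant. So $\nu$ is invariant under the two horospherical subgroups of $\rho_t$, which generate $\mathsf N$.

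The lift of $\nu$ to $\mathsf L$ is thus left invariant under $\overline{\mathsf N}$. This group is normal in the unimodular group $\mathsf L$, hence unimodular, so the lift is also right invariant under $\overline{\mathsf N}$. It is right invariant under $\Gamma$ as well, and $\mathsf N\Gamma$ is dense. Hence $\nu=\Haar$.

Now let $v\in K_{\max}$ and $\nu\in\cE(w_v)$. By what we have just shown, $\bar\nu=\Haar$. By (C1) the group $G$ is cocompact, so it contains a vector $t$ lying in a chamber. Then $h_\nu(\rho_t)=h_{\bar\nu}(\rho_t)=H(t)$, and so $\nu=\Haar$. Theorem \ref{main} gives the list of ergodic MMEs, and $N(F)=\#K_{\max}\le n_\rho$.

\medskip\noindent\emph{All values occur.}
Let $v_1,\dots,v_{n_\rho}$ be the vertices of $K$, and let $I$ be a nonempty set of indices. Since $K=-K\ne\{0\}$, there are vectors $t_i$ and $c\in(0,1)$ with $v_i\cdot t_i=1$ and $v_j\cdot t_i\le1-c$ for $j\ne i$.

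Choose a smooth cocycle $\tau^0$ with affinely independent averages on some $k+1$ periodic orbits. For $i\in I$, choose smooth functions $b_i\colon X\to[0,1]$ with disjoint supports that miss these orbits, each equal to $1$ on some periodic orbit. Put $C=\htop(f)+\max_i\|v_i\cdot\tau^0\|_\infty$, and take $L$ with $(1-c)(L+C)<L-C$. For $s\in[L-C,L+C]^I$, the cocycle
\[
\tau^s=\tau^0+\sum_{i\in I}s_ib_it_i
\]
satisfies (C1). Let $p_s$ be its pressure function.

For $i\in I$, the function $v_i\cdot(\tau^s-\tau^0)$ has maximum $s_i$, attained on a whole periodic orbit. So $|p_s(v_i)-s_i|\le C$. For $i\notin I$, we have $p_s(v_i)\le(1-c)(L+C)+C<L$. The continuous map $s\mapsto(L+s_i-p_s(v_i))_{i\in I}$ sends the cube to itself, and so has a fixed point. There $p_s(v_i)=L$ for all $i\in I$, which gives $K_{\max}=\{v_i:i\in I\}$.

\medskip\noindent\emph{Generic uniqueness.}
Condition (C1) says that the periodic averages of $\tau$ span $\R^k$ affinely, so it is open and dense. By continuity of the pressure, having a single maximizing vertex is an open condition. It is also dense: if $v_i\in K_{\max}$, then adding the constant $\epsilon t_i$ to $\tau$ makes $v_i$ the only maximizer.
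\end{proof}

\subsection{The role of the rotation set}

\begin{example}\label{boundary}
Let $\phi$ be the geodesic flow on the unit tangent bundle $Q$ of a closed hyperbolic surface. Let $Y$ be the one-point compactification of $Q\times\R$, with the continuous action $\rho_{(t,t')}(\xi,s)=(\phi_t\xi,s+t')$. Take $\tau=(\tau',\tau'')$, where $\tau''\ge0$ vanishes exactly on two periodic orbits. Let $\tau'$ equal $L$ on one of them and $-L$ on the other, with $L>\htop(f)$. Then (C1) holds and $0\in\partial\rot(\tau)$.

By recurrence, an ergodic measure of $F$ is carried by $X\times\{\infty\}$ or projects to one of the two orbits. Hence $\htop(F)=L$, MMEs exist, and every ergodic MME has an atomic projection. The conclusion of Theorem \ref{cont} fails.
\end{example}

\subsection{An accessible flow with uncountably many ergodic MMEs}

We now prove Theorem \ref{counter}, with notation local to this subsection. We first build a map $g$ for which volume is an MME, and for which some smooth potential has an equilibrium state carried by a hypersurface. Two homogeneous fibers convert this potential into entropy. A circle fiber, which does not move over the hypersurface, then produces a continuum of MMEs. Perturbations near homoclinic points make the suspension flow accessible.

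\medskip\noindent\textbf{Step 1: Maps of $\T^4$ that trap a hypersurface.}
Let $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $e^{\pm\chi}$, and let $E=A_0\times A_0$ act on $\T^4$. Use orthonormal eigencoordinates $(\alpha_1,\beta_1,\alpha_2,\beta_2)$, with $\alpha_i$ unstable and $\beta_i$ stable. Put $\mathcal L=\{\alpha_1=0\}\subset\R^4$. Let $W\subset\T^4$ be the image of $\{\alpha_1=0,\ |\beta_1|\le1\}$, which is the product of a segment and $\T^2$. Choose a basis $e_1,e_2,e_3$ of $\mathcal L$ so short that $E(W+te_i)\subset W$ for $0\le t\le1$.

Take a small ball around $0$ in which $W=\{\alpha_1=0\}$. Let $\kappa$ be $2\chi\alpha_1\alpha_2$ times a cutoff function supported in this ball and equal to $1$ near $0$. Let $\phi^t$ be the flow of
\[
-(\partial_{\alpha_2}\kappa)\,\partial_{\alpha_1}+(\partial_{\alpha_1}\kappa)\,\partial_{\alpha_2}.
\]
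It preserves $W$, each unstable plane of $E$, and area on these planes. Near $0$, the map $E\phi^1$ multiplies $\alpha_1$ by $e^{-\chi}$.

The maps $E\phi^t$ and $y\mapsto E(y+te_i)$, for $0\le t\le1$, preserve volume and send $W$ into itself. Choose $C_0$ so that they are all $e^{C_0}$-bi-Lipschitz. Put $c_0=\chi/(C_0+\chi)$, so that
\begin{equation}\label{c0}
(1-c_0)\chi=c_0C_0 .
\end{equation}

\medskip\noindent\textbf{Step 2: The base and the map $g$.}
In a second copy of $\T^4=\T^2\times\T^2$, consider the $E$-invariant tori $B_j=\{(x,jx):x\in\T^2\}$ for $1\le j\le6$. Any two of them meet in finitely many points, all periodic. Fix a periodic point $q_*$ outside these tori. Let $A=E^\ell$ be a power that fixes $q_*$, so large that $\lambda=\ell\chi$ satisfies
\begin{equation}\label{lambda}
\lambda>20(C_0+1),\qquad 2c_0\lambda>4C_0+1 .
\end{equation}

For $i\ge1$, put $\mathbf n_{ji}=i\,(1,0,j,0)\in\Z^4$, and let $a_{ji}\in B_j$ be the image of the unstable component of $\mathbf n_{ji}$. The points $\pm a_{ji}$ are homoclinic to $0$. Their orbits are pairwise distinct, because $e^{m\lambda}$ is irrational for $m\ne0$.

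We use smooth functions $b_{ji}\colon\T^4\to[0,1]$ with $b_{ji}(a_{ji})=1$. The indices in use are $i\le3$ for $j=1$, $i=1$ for $2\le j\le5$, and $i\le2n$ for $j=6$. For $2\le j\le5$ we write $b_j=b_{j1}$. We also use a function $b_*\colon\T^4\to[0,1]$ equal to $1$ near $q_*$. The supports are taken disjoint and so small that:
\begin{itemize}
\item the support of $b_*$ misses all six tori;
\item the support of $b_{ji}$ misses every torus other than $B_j$, and meets the orbits of the points $\pm a_{ji'}$ in use only at $a_{ji}$.
\end{itemize}
The integer $n$ and the functions $b_{6i}$ are chosen only in Step 4. This causes no conflict, since all other supports miss $B_6$.

Define a volume preserving diffeomorphism of $\T^4\times\T^4$ by
\[
g(q,y)=(Aq,g_qy),\qquad
g_q(y)=E\Bigl(\phi^{\,b_2(q)+b_*(q)}(y)+\sum_{i=1}^3b_{1i}(q)e_i\Bigr).
\]
Each $g_q$ is one of the maps of Step 1. Let $O$ be the support of $b_2+b_*$. We claim that, if $O$ lies in a small enough neighborhood of $\{a_{21},q_*\}$, then
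\begin{equation}\label{h1}
\htop(g)=h_{\mathrm{vol}}(g)=h_1:=2\lambda+2\chi .
\end{equation}

The derivative of $g$ is block triangular. The exponents of an ergodic measure $\mu$ are $\lambda$, $-\lambda$ and $-\chi$, each twice, together with two exponents along the unstable planes of the fiber, whose sum is $2\chi$. Pesin's formula therefore gives $h_{\mathrm{vol}}(g)\ge h_1$.

Let $\mu'$ be the projection of $\mu$ to the base. If $\mu'(O)\le c_0$, the last two exponents are nonnegative by \eqref{c0}, and Ruelle's inequality gives $h_\mu(g)\le h_1$.

Suppose that $\mu'(O)>c_0$. An $A$-invariant measure giving mass at least $c_0$ to $\{a_{21},q_*\}$ gives that mass to $q_*$, so its entropy is at most $2\lambda(1-c_0)$. By compactness and the upper semicontinuity of entropy, $h_{\mu'}(A)\le2\lambda(1-c_0)+1$ for all such $\mu'$ once $O$ is small. The fibers contribute at most $4C_0$, so $h_\mu(g)<2\lambda$ by \eqref{lambda}. This proves \eqref{h1}.

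\medskip\noindent\textbf{Step 3: An equilibrium state on the hypersurface.}
Since $g_qW\subset W$, we have $d(g_qy,W)\le e^{C_0}d(y,W)$ everywhere. On a small neighborhood $U\subset\{b_*=1\}\times\T^4$ of the fixed point $(q_*,0)$, we have $d(g_qy,W)=e^{-\chi}d(y,W)$. If $\mu$ is ergodic and $\mu(U)>1-c_0$, then \eqref{c0} and Birkhoff's theorem show that the distance to $W$ tends to $0$ along almost every orbit. By recurrence, $\mu$ is carried by $\T^4\times W$.

Let $\psi_0$ be a smooth function with values in $[0,1]$, supported in $U$ and equal to $1$ at $(q_*,0)$. Fix $R>(h_1+1)/c_0$, and put
\[
\psi(q,y)=R\psi_0(q,y)+b_4(q)-c,
\]
where the constant $c$ makes the pressure of $\psi$ equal to $h_1$. By \cite{New}, $\psi$ has an ergodic equilibrium state $\mu_*$. Comparison with the Dirac mass at $(q_*,0)$ gives $h_1+R\mu_*(U)+1\ge R$. Hence $\mu_*(U)>1-c_0$, and
\begin{equation}\label{trapped}
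\mu_*(\T^4\times W)=1 .
\end{equation}

\medskip\noindent\textbf{Step 4: The flow.}
Let $M$ be the mapping torus of $A_0\times\dots\times A_0$ on $\T^{2n}$, viewed as a compact homogeneous space of $\R\ltimes\R^{2n}$. Let $\Theta^s$ be the action of the factor $\R$, parametrized so that its nonzero exponents are $\pm1/n$, each with multiplicity $n$. Write $z\mapsto e\cdot z$ for the action of $e\in\R^{2n}$, and let $e'_1,\dots,e'_{2n}$ be a basis of $\R^{2n}$.

Let $\Xi^s$ be the geodesic flow on the unit tangent bundle $Q$ of a closed hyperbolic surface. Let $\omega\colon\T^4\to\R$ be a smooth function which vanishes on $W$ and equals $1/2$ at some point $y_0$. Put
\[
r=1+b_5,\qquad\varsigma=Cr-h_1+\psi/2,
\]
with $C>0$ so large that $\varsigma\ge\lambda$. On $\T^4\times\T^4\times\T\times M\times Q$, define
\[
\hat g(q,y,\theta,z,\xi)=\Bigl(Aq,\ g_qy,\ \theta+b_3(q)\omega(y),\
\Theta^{\psi(q,y)/2}\bigl(\bigl[{\textstyle\sum_i}b_{6i}(q)e'_i\bigr]\cdot z\bigr),\ \Xi^{\varsigma(q,y)}\xi\Bigr).
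\]
This map preserves the product volume. Let $\rho$ be its suspension flow with roof $r$, and let $m$ be the suspended volume.

Take $n$ large and then the $e'_i$ short, so that the maps of $M$ above are nearly isometric. After rescaling the metrics on $\T$ and $M$ by a small factor, the maps of $\T^4\times\T\times M$ over each $q$ are $e^{C_0+1}$-bi-Lipschitz. Hence $\hat g$ is partially hyperbolic. Its center bundle consists of the directions of $(y,\theta,z)$ and the geodesic direction of $Q$, with exponential rates between $\pm\lambda/20$. Its strong bundles contain the horocycle directions of $Q$ and have rates at least $\lambda$ in absolute value. Since $1\le r\le2$, all maps $\rho_t$ with $t>0$ are partially hyperbolic with the same strong foliations, and $\rho_t$ is center bunched for large $t$.

\medskip\noindent\textbf{Step 5: Accessibility.}
Any two points of $Q$ are joined by a chain of horocycle arcs, and the strong leaves project onto those of the system without $Q$. We may therefore drop this factor.

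Put $Z=\T^4\times\T\times M\times\R$. The suspension is the quotient of $\T^4\times Z$ by the map $(q,\mathbf z)\mapsto(Aq,\Phi_q\mathbf z)$, where $\Phi_q$ acts on $(y,\theta,z)$ as above and subtracts $r(q)$ from the last coordinate. The strong leaves of the flow are the images of the strong leaves of this map. The latter are graphs over the stable and unstable leaves of $A$, given by the holonomies
\[
\lim_{l\to\pm\infty}(\Phi^l_{q'})^{-1}\circ\Phi^l_q .
\]
Here $\Phi^l_q$ is the fiber map of the $l$-th iterate. The limits are uniform and depend continuously on $q,q'$. Every point is joined to $\{0\}\times Z$ by strong leaves, so it suffices to show that this fiber lies in one accessibility class.

Fix a pair $(j,i)$ in use, and split $\mathbf n=\mathbf n_{ji}$ as $\mathbf n^u+\mathbf n^s$. For $0\le t\le1$, let $k_t\colon Z\to Z$ be the holonomy around the parallelogram in $B_j$ with successive vertices $0,t\mathbf n^u,t\mathbf n,t\mathbf n^s$. It depends continuously on $t$, it preserves each accessibility class, and $k_0=\mathrm{id}$. For $t=1$, the vertices project to $0,a_{ji},0,-a_{ji}$. On the orbits of these points $\Phi_q=\Phi_0$, except at $q=a_{ji}$. Three of the four holonomies are therefore trivial, and
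\[
k_1=\Phi_0^{-1}\circ\Phi_{a_{ji}} .
\]
Over $B_j$, the map $\Phi_q$ differs from the direct product $\Phi_0$ only through the functions $b_{ji'}$ with the same $j$. We treat the six tori in turn.

For $j=1$, the map $k_t$ translates $y$ by a vector of $\mathcal L$ that varies continuously from $0$ to $e_i$. These vectors generate a path connected subgroup of $\mathcal L$. Such a subgroup is a linear subspace \cite{Yam}, and here it contains a basis. So all translations by $\mathcal L$ preserve each class. In the same way, $j=4$ gives all maps $\Theta^s$, $j=6$ gives the action of $\R^{2n}$ on $M$, and $j=5$ gives all translations of the last coordinate. Thus the class of a point depends only on $(y,\theta)$, and it is unchanged when $y$ moves along $\mathcal L$.

For $j=2$, the map $k_t$ acts only on $y$. Lift the cocycle and its holonomies to $\R^4$. Then $k_1$ is the time-one map of the lifted flow $\phi^t$, which changes the coordinate $\alpha_1$ of some point $y$. So $\alpha_1(k_ty)$ ranges over a nondegenerate interval $J$. The slab $\{\alpha_1\in J\}$ projects onto $\T^4$, since $\alpha_1(\Z^4)$ is dense in $\R$. Hence the class depends only on $\theta$.

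For $j=3$, the map $k_t$ rotates the circle over $y_0$ by an angle that varies continuously from $0$ to $1/2$. So there is only one class, which proves (i).

By the theorem of Burns and Wilkinson \cite{BW}, a $C^2$ volume preserving, partially hyperbolic, center bunched and accessible diffeomorphism is ergodic. Hence $m$ is ergodic.

\medskip\noindent\textbf{Step 6: The measures of maximal entropy.}
Let $\hat\mu$ be ergodic for $\hat g$, and let $\mu$ be its projection to $\T^4\times\T^4$. Apart from zeros, the exponents along $\T\times M\times Q$ are $\pm\mu(\psi)/(2n)$, each $n$ times, and $\pm\mu(\varsigma)$. For smooth fiber maps, the fiber entropy is at most the sum of the positive fiber exponents, with equality when the fiber measures are smooth. These are the relative forms of Ruelle's inequality and Pesin's formula; see \cite{KL}. Thus
\begin{align*}
h_{\hat\mu}(\hat g)&\le h_\mu(g)+\tfrac12|\mu(\psi)|+\mu(\varsigma)\\
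&=C\mu(r)+\bigl[h_\mu(g)+\max\{\mu(\psi),0\}-h_1\bigr].
\end{align*}
The bracket is at most $0$, because both the topological entropy of $g$ and the pressure of $\psi$ equal $h_1$. By Abramov's formula, $\htop(\rho_1)\le C$.

The bracket vanishes for $\mu=\mathrm{vol}$, hence for almost all its ergodic components. Pesin's formula then shows that $m$ has entropy $C$, which proves (ii).

The bracket also vanishes for $\mu=\mu_*$. By \eqref{trapped}, $\omega$ vanishes $\mu_*$-almost everywhere. So for each $\theta\in\T$ the measure
\[
\mu_*\times\delta_\theta\times\mathrm{vol}_M\times\mathrm{vol}_Q
\]
is $\hat g$-invariant. By Pesin's formula along $M\times Q$, its entropy is $C\mu_*(r)$. The suspensions $\nu_\theta$ of these measures form an uncountable family of mutually singular MMEs of the flow $\rho$.

Finally, let $f$ and $\tau$ be arbitrary, and take $v\in K_{\max}$. By Propositions \ref{formulas} and \ref{base}, the measures $\mu_v\times\nu_\theta$ are mutually singular MMEs of $F$. Their ergodic components give uncountably many ergodic MMEs. This proves (iii) and completes the proof of Theorem \ref{counter}. \qed

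\end{document}
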